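\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\no}[1]{\|#1\|}

\title[Well posedness for a Dirac--Klein-Gordon system]{A short proof of well posedness for a Dirac--Klein-Gordon system with a moving nucleus}
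\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the well posedness theorems of Cacciafesta, de Suzzoni, Meng and Sok for a nonlinear Dirac equation in the Klein-Gordon field of a moving nucleus. It rests on two elementary facts: the free Dirac propagator between two unit balls is integrable in time, uniformly in the position of the balls, and a bounded path with integrable acceleration has square integrable velocity. As a by-product, the weighted assumptions on the charge density can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{sys1}
\left\{\begin{aligned}
&i\p_tu+\D u+Wu+\NL(u)=0, && u(t,x):\R\times\R^3\to\C^4,\\
&\p_t^2W+W-\Delta W=\chi(x-q(t)), && W(t,x):\R\times\R^3\to\R,\\
&u(0)=u_0,\quad W(0)=w_0,\quad \p_tW(0)=w_1.
\end{aligned}\right.
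\end{equation}
Here $\D=-i\alpha\cdot\nabla+\beta$ is the Dirac operator of mass one. The $4\times4$ matrices $\alpha_1,\alpha_2,\alpha_3$ and $\beta=\operatorname{diag}(I_2,-I_2)$ are Hermitian, anticommute and square to the identity, so that $\D^2=1-\Delta$. The functions $\chi,w_0,w_1$ are real, and
\[
\NL(u)=|\an{u,\beta u}|^{\kappa}\beta u,\qquad \kappa=\frac{p-1}2 .
\]

Cacciafesta, de Suzzoni, Meng and Sok \cite{CSMS}, continuing \cite{CSN}, proposed \eqref{sys1} as a simplified relativistic atom: $u$ describes the electrons, and $W$ is the field of a nucleus of shape $\chi$ travelling along the path $q$. When $W=0$, small data theory goes back to Escobedo and Vega \cite{EV}. The difficulty in \eqref{sys1} is that $W$ depends on time and does not decay as $t\to\infty$. The main theorem of \cite{CSMS} states that the system is nevertheless globally well posed for small data. Our purpose is to prove it in a simpler way, in the following somewhat stronger form.

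\begin{theorem}\label{teo1}
Assume that
\begin{equation}\label{ps}
p>3,\qquad s\ge\frac32-\frac1{p-1},\qquad\text{and}\quad s<\kappa\ \text{ unless $\kappa$ is an even integer.}
\end{equation}
There is $\varepsilon=\varepsilon(p,s)>0$ with the following property. Let $I\ni0$ be a closed interval, possibly $I=\R$, let $q:I\to\R^3$ satisfy
\[
A:=1+\no{q}_{L^\infty(I)}+\no{\ddot q}_{L^1(I)}<\infty,
\]
and suppose that
\begin{equation}\label{small}
\no{u_0}_{H^s}+\no{w_0}_{W^{s+3,1}}+\no{w_1}_{W^{s+2,1}}+A^3\no{\chi}_{W^{s+2,1}}\le\varepsilon .
\end{equation}
Then \eqref{sys1} has a unique solution with
\[
u\in X:=C_b(I,H^s)\cap L^{p-1}(I,L^\infty).
\]
It satisfies $\no u_X\le C(p,s)\no{u_0}_{H^s}$, and the map $(u_0,w_0,w_1)\mapsto u\in X$ is continuous for the norms in \eqref{small}.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CSMS}. There one has $s\le2$, and $s<\kappa$ is waived for odd $p$. These exponents satisfy \eqref{ps}, since $\kappa=2$ for $p=5$ and $\kappa\ge3>s$ for $p\ge7$. In both proofs the smallness required of $\chi$ depends on $\no q_{L^\infty}$. We do not need the hypotheses $s\le2$ and $\no{\ddot q}_{L^1}\le\frac12$. Nor do we need any bound on $\no{\an x^{3+}\chi}_{L^\infty}$, whose removal is raised as a difficulty in \cite[Remark 1.2]{CSMS}.
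\end{remark}

The same method recovers the linear estimates of \cite[Theorem 1.3]{CSMS}, although Theorem \ref{teo1} no longer depends on them. As in the proof given there, the endpoint time exponent $2$ is excluded.

\begin{definition}
A triple $(a,b,s)$ with $2<a\le\infty$ and $s\ge0$ is \emph{admissible} if $\no{e^{it\D}f}_{L^a(\R,L^b)}\lesssim\no f_{H^s}$.
\end{definition}

\begin{theorem}[Strichartz estimates]\label{teoS}
For each $N>\frac32$ there is $\varepsilon>0$ with the following property. Let $s\ge0$, and let $u\in C(I,H^s)$ solve $i\p_tu+\D u+V(t)u=0$ on an interval $I\ni0$, where the operators $V(t)$ satisfy
\[
\no{\an x^N(1-\Delta)^{s/2}V(t)(1-\Delta)^{-s/2}\an x^N}_{L^2\to L^2}\le\varepsilon\quad\text{for a.e. }t\in I.
\]
Then $\no u_{L^\infty H^s}+\no u_{L^aL^b}\lesssim\no{u(0)}_{H^s}$ for every admissible triple $(a,b,s)$.
\end{theorem}

Finally we let the electrons move the nucleus, by adding to \eqref{sys1} Newton's law
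\begin{equation}\label{newton}
M\ddot q=\FF(u,q):=\int_{\R^3}|u(x)|^2\frac{x-q}{|x-q|^3}\dd x,\qquad q(0)=0,\quad\dot q(0)=v_0 .
\end{equation}

\begin{theorem}\label{teo2}
Assume \eqref{ps} and $s>\frac32$. There is $\varepsilon=\varepsilon(p,s)>0$ such that, if
\[
\no{u_0}_{H^s}+\no{w_0}_{W^{s+3,1}}+\no{w_1}_{W^{s+2,1}}+\no{\chi}_{W^{s+2,1}}\le\varepsilon,
\]
then for all $M\ge1$, $v_0\in\R^3$ and $0<T\le\min(\sqrt M,|v_0|^{-1})$ the system \eqref{sys1}, \eqref{newton} has a unique solution $(u,q)\in C([0,T],H^s)\times C^2([0,T],\R^3)$.
\end{theorem}

\begin{remark}
This is the large time result \cite[Theorem 1.4]{CSMS}, without its weighted assumptions on $\chi$ and $\nabla\chi$. That statement mentions an arbitrary bound on $\no{u_0}_{H^s}$, but its proof uses the small data flow, and we read it accordingly. For large $u_0$, a time of order $\sqrt M$ would imply large data global existence for the nonlinear Dirac equation (take $W=0$, $v_0=0$, $M\to\infty$), which we do not claim. Remark \ref{large} gives the local result for large $u_0$.
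\end{remark}

Let us compare the two proofs. In \cite{CSMS}, local smoothing is derived from a virial identity for the squared perturbed equation, in the spirit of \cite{BDF}. The field is split into three terms, the leading one being a Lorentz contracted Yukawa potential. Fitting this term into the linear theory takes weighted commutator estimates, a Kato--Ponce inequality for velocity dependent operators, and the construction of a propagator in the moving frame. We replace all of this by two observations:
\begin{align*}
\text{formula for the free kernel}\ &\Rightarrow\ \text{integrable decay between unit balls},\\
q\in L^\infty,\ \ddot q\in L^1\ \Rightarrow\ \dot q\in L^2\ &\Rightarrow\ W=\text{static Yukawa potential}+L^1_t\text{ remainder}.
\end{align*}
The first is proved in Section \ref{sec2} and the second in Section \ref{sec3}, where a Neumann series then solves the linear equation. Classical estimates on $\NL$ are collected in the appendix. We quote only facts about the free equations and standard harmonic analysis, and no result of \cite{CSMS}.

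Several ideas are borrowed. Treating a small potential through integrable local decay goes back to Kato \cite{K66}. Passing from smoothing to Strichartz estimates by the Christ--Kiselev lemma is the method of Rodnianski and Schlag \cite{RoS}, used for the Dirac equation in \cite{DF,CSMS}. Norms built on unit cubes are due to Kenig, Ponce and Vega \cite{KPV}. Komech and Kopylova \cite{KK} use the explicit kernel to prove weighted decay for the Klein-Gordon equation. Subtracting a comoving field is customary for particle-field systems, see e.g.\ \cite{IKV}; our point is that for a bounded path the field of a charge \emph{at rest} is accurate enough. Large moving potentials need much more work, for which we refer to Chen and Jendrej \cite{CJ}.

\medskip
\noindent{\bf Notation.} Mixed norms $L^aY=L^a(I,Y)$ are taken over $I$, and $\no u_X=\no u_{L^\infty H^s}+\no u_{L^{p-1}L^\infty}$. Implicit constants do not depend on $I$ or $q$. We set
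\[
H=\sqrt{1-\Delta},\qquad S(t)=e^{it\D},\qquad \II G(t)=\int_0^tS(t-\tau)G(\tau)\dd\tau .
\]
For $k\in\Z^3$, $\one_k$ is the indicator function of the open ball $B(k,1)$. These balls cover $\R^3$, so we can fix $\eta\in C_c^\infty(B(0,1))$ with $0\le\eta\le1$ whose translates $\eta_k=\eta(\cdot-k)$ satisfy
\[
\sum_{k\in\Z^3}\eta_k^3=1 .
\]
The inhomogeneous Littlewood--Paley projections are $P_\lambda$ and $P_{\le\lambda}$, for $\lambda=1,2,4,\dots$. We write $W^{\sigma,1}$ for the Sobolev--Slobodeckij spaces, and
\[
\no f_{\BB^\sigma}=\sup_\lambda\lambda^\sigma\no{P_\lambda f}_{L^1},\qquad
\no g_{\MM}=\sup_{\no f_{H^s}\le1}\no{gf}_{H^s}.
\]

\section{Linear estimates: proof of Theorem \ref{teoS}}\label{sec2}

\subsection{Preliminaries}
We use three known facts about the free flows. First, for $t>0$ the operator $H^{-1}\sin(tH)$ is the convolution with
\begin{equation}\label{E}
E(t,x)=\frac{\delta(t-|x|)}{4\pi t}-\frac{\one_{|x|<t}}{4\pi}\,\frac{J_1(\rho)}{\rho},\qquad\rho=\sqrt{t^2-|x|^2},
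\end{equation}
see e.g.\ \cite[Section 2]{KK}. The Bessel functions satisfy $(J_1(\rho)/\rho)'=-J_2(\rho)/\rho$ and $|J_1(\rho)|+|J_2(\rho)|\lesssim\rho^{-1/2}$ for $\rho>0$ \cite{Wat}. Second, we have the dispersive estimate (see e.g.\ \cite{GPW}), which we combine with Bernstein's inequality:
\begin{equation}\label{disp}
\no{e^{itH}P_\lambda f}_{L^\infty}\lesssim\min\big(\lambda^3,\lambda^{5/2}|t|^{-3/2}\big)\no{P_\lambda f}_{L^1}.
\end{equation}
Third, we have the Strichartz estimate \cite[Theorem 1.5]{EV}
\begin{equation}\label{EV}
\no{S(t)f}_{L^a(\R,L^\infty)}\lesssim\no f_{H^{3/2-1/a}},\qquad2<a<\infty .
\end{equation}

We also use the Christ--Kiselev lemma \cite{CK}. Let $Y_1,Y_2$ be Banach spaces and $a>2$. If $F\mapsto\int_\R K(t,\tau)F(\tau)\dd\tau$ is bounded from $L^2(\R,Y_1)$ to $L^a(\R,Y_2)$, then so is $F\mapsto\int_0^tK(t,\tau)F(\tau)\dd\tau$, and the norm grows at most by a factor $C(a)$.

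\subsection{Local decay and smoothing}

\begin{lemma}\label{decay}
We have
\[
\sup_{j,k\in\Z^3}\int_\R\no{\one_jS(t)\one_k}_{L^2\to L^2}\dd t<\infty .
\]
\end{lemma}

\begin{proof}
Taking adjoints, we may restrict to $t>0$. Since $\D^2=H^2$, we have $S(t)=(\p_t+i\D)H^{-1}\sin(tH)$, whose kernel is $K=(\p_t+i\D)E$. It vanishes for $|x|>t$. For $|x|<t$ we have $|\nabla_{t,x}\rho|\le2t/\rho$ and $t(t-|x|)\le\rho^2\le t^2$, so \eqref{E} gives
\[
|K(t,x)|\lesssim\rho^{-3/2}+t\rho^{-5/2}\lesssim t^{-1/4}(t-|x|)^{-5/4}\le(t-|x|)^{-3/2}.
\]
Let $d=|j-k|$. If $x\in B(j,1)$ and $y\in B(k,1)$, then $d-2<|x-y|<d+2$. Hence $\one_jS(t)\one_k$ vanishes for $t<d-2$, and has Hilbert--Schmidt norm $\lesssim(t-d-2)^{-3/2}$ for $t>d+3$. In between its norm is at most $1$, because $S(t)$ is unitary.
\end{proof}

\begin{proposition}\label{smooth}
For $s\ge0$ we have, uniformly in $j,k\in\Z^3$,
\begin{align}
\no{\eta_jS(t)f}_{L^2H^s}&\lesssim\no f_{H^s},\label{s1}\\
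\Big\|\int_IS(-\tau)\eta_kF(\tau)\dd\tau\Big\|_{H^s}&\lesssim\no F_{L^2H^s},\label{s2}\\
\no{\eta_j\II(\eta_kF)}_{L^2H^s}&\lesssim\no F_{L^2H^s}.\label{s3}
\end{align}
\end{proposition}

\begin{proof}
First let $s=0$, and replace $\eta_j,\eta_k$ by $\one_j,\one_k$. By Lemma \ref{decay} and Young's inequality in time,
\[
\Big\|\int_I\no{\one_jS(t-\tau)\one_kF(\tau)}_{L^2_x}\dd\tau\Big\|_{L^2_t}\lesssim\no F_{L^2L^2}.
\]
This gives \eqref{s3}. For $j=k$ it bounds $UU^*$, where $Uf=\one_jS(t)f$. So $U$ and $U^*$ are bounded, which gives \eqref{s1} and \eqref{s2}.

Derivatives commute with $S(t)$, and those of $\eta_k$ are bounded and supported in $B(k,1)$. The Leibniz rule therefore yields the three estimates for integer $s$, and interpolation yields the rest.
\end{proof}

\subsection{Strichartz estimates}

\begin{proposition}\label{master}
Let $s\ge0$ and $2<a\le\infty$, and let $Y$ be a Banach space of distributions such that $\no{S(t)f}_{L^a(\R,Y)}\lesssim\no f_{H^s}$. Let $Z$ be the space of those $u\in C(I,H^s)$ for which
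\[
\no u_Z:=\no u_{L^\infty H^s}+\no u_{L^aY}+\sup_j\no{\eta_ju}_{L^2H^s}<\infty .
\]
Then
\[
\Big\|S(t)f+\II\Big(G+\sum_k\eta_kF_k\Big)\Big\|_Z\lesssim\no f_{H^s}+\no G_{L^1H^s}+\sum_k\no{F_k}_{L^2H^s}.
\]
\end{proposition}

\begin{proof}
The bound for $S(t)f$ follows from the hypothesis and \eqref{s1}. It implies the bound for $\II G$ by Minkowski's inequality. It remains to treat a single term $\II(\eta_kF)$. The first part of its norm is controlled by \eqref{s2}, applied between $0$ and $t$, and the third by \eqref{s3}. For the second, the hypothesis and \eqref{s2} show that $F\mapsto S(t)\int_IS(-\tau)\eta_kF(\tau)\dd\tau$ is bounded from $L^2H^s$ to $L^aY$, uniformly in $k$, and the Christ--Kiselev lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoS}]
We may take $I$ compact. Let $v=H^su$ and $F_k=\eta_k^2H^sVu$, so that $v=S(t)v(0)+i\II(\sum_k\eta_kF_k)$. The quantity $\ell=\sup_j\no{\eta_jv}_{L^2L^2}$ is finite. Since $\sum_k\an k^{-2N}<\infty$, the Cauchy--Schwarz inequality and the assumption on $V$ give
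\[
\sum_k\no{F_k}_{L^2L^2}\lesssim\no{\an x^NH^sVu}_{L^2L^2}\le\varepsilon\no{\an x^{-N}v}_{L^2L^2}\lesssim\varepsilon\ell .
\]
By \eqref{s1} and \eqref{s3}, $\ell\lesssim\no{v(0)}_{L^2}+\varepsilon\ell$. Hence $\ell\lesssim\no{u(0)}_{H^s}$ for small $\varepsilon$. Now apply Proposition \ref{master} to $v$, at regularity $0$ and with $\no g_Y=\no{H^{-s}g}_{L^b}$.
\end{proof}

\section{Proof of Theorems \ref{teo1} and \ref{teo2}}\label{sec3}

From now on \eqref{ps} is in force; in particular $s>1$.

\subsection{The equation for the field}
We recall that $W^{\sigma,1}\subset\BB^\sigma\subset H^{\sigma-2}$ for $\sigma>0$, and that $\BB^\sigma\subset W^{n,1}$ for integers $0\le n<\sigma$. On the scale $\BB^\sigma$, the operator $H^{-1}$ gains one derivative and $\nabla$ loses one. In particular $w_0\in H^{s+1}$ and $w_1,\chi\in H^s$. So the Klein-Gordon equation in \eqref{sys1} has the unique solution
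\begin{equation}\label{duhW}
W(t)=\cos(tH)w_0+\frac{\sin(tH)}Hw_1+\int_0^t\frac{\sin((t-\tau)H)}H\chi(\cdot-q(\tau))\dd\tau,
\end{equation}
which is real and belongs to $C(I,H^{s+1})\subset C(I,L^\infty)$.

Let $m=\lceil s\rceil$. The Leibniz rule and interpolation between $L^2$ and $H^m$ give $\no g_\MM\lesssim\no g_{L^\infty}^{1-s/m}\no g_{W^{m,\infty}}^{s/m}$. By the embedding $W^{3,1}\subset L^\infty$ and by Bernstein's inequality, respectively, we deduce
\begin{equation}\label{mult}
\no g_\MM\lesssim\no g_{W^{m+3,1}},\qquad\no g_\MM\lesssim\sum_\lambda\lambda^s\no{P_\lambda g}_{L^\infty}.
\end{equation}

\begin{lemma}\label{rad}
If $\p_t^2R+H^2R=g$ on $I$, then
\[
\no R_{L^1\MM}\lesssim\no{R(0)}_{\BB^{s+3}}+\no{\p_tR(0)}_{\BB^{s+2}}+\no g_{L^1\BB^{s+2}}.
\]
\end{lemma}

\begin{proof}
We have $\int_\R\min(\lambda^3,\lambda^{5/2}|t|^{-3/2})\dd t=6\lambda^{8/3}$. So \eqref{mult} and \eqref{disp} give
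\[
\no{e^{\pm itH}f}_{L^1(\R,\MM)}\lesssim\sum_\lambda\lambda^{s+8/3}\no{P_\lambda f}_{L^1}\lesssim\no f_{\BB^{s+3}}.
\]
The lemma follows from Duhamel's formula and Minkowski's inequality.
\end{proof}

\begin{proposition}\label{field}
We can write $W=V+R$ with
\[
\sum_k\no{\eta_kV}_{L^\infty\MM}+\no R_{L^1\MM}\lesssim\no{w_0}_{\BB^{s+3}}+\no{w_1}_{\BB^{s+2}}+A^3\no\chi_{\BB^{s+2}}.
\]
If $|I|\le1$, the factor $A^3$ can be omitted.
\end{proposition}

\begin{proof}
If $|I|\le1$, take $V=0$ and apply Lemma \ref{rad} to $W$.

Let $|I|>1$. Comparing $\dot q$ with its mean over a unit interval, we get $|\dot q|\le2\no q_{L^\infty}+\no{\ddot q}_{L^1}\le2A$. Therefore, for every $[t_1,t_2]\subset I$,
\begin{equation}\label{velocity}
\int_{t_1}^{t_2}|\dot q|^2\dd t=\big[q\cdot\dot q\big]_{t_1}^{t_2}-\int_{t_1}^{t_2}q\cdot\ddot q\dd t\le5A^2 .
\end{equation}
Let $\Phi=H^{-2}\chi$ be the static Yukawa potential of $\chi$, so that $\no\Phi_{\BB^{s+4}}\lesssim\no\chi_{\BB^{s+2}}$, and put
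\[
V(t,x)=\Phi(x-q(t)),\qquad R=W-V .
\]
Since $H^2V=\chi(x-q(t))$, the remainder solves
\begin{gather*}
\p_t^2R+H^2R=-\p_t^2V=\big(\ddot q\cdot\nabla\Phi-(\dot q\cdot\nabla)^2\Phi\big)(x-q(t)),\\
R(0)=w_0-\Phi(\cdot-q(0)),\qquad\p_tR(0)=w_1+\dot q(0)\cdot\nabla\Phi(\cdot-q(0)).
\end{gather*}
By \eqref{velocity}, the source term has $L^1\BB^{s+2}$ norm $\lesssim A^2\no\Phi_{\BB^{s+4}}$. Lemma \ref{rad} now gives the bound on $R$.

As for $V$, if $x\in B(k,1)$ then $x-q(t)\in B(k,A)$, and each point of $\R^3$ lies in $O(A^3)$ of the balls $B(k,A)$. Since $m+3<s+4$, \eqref{mult} gives
\[
\sum_k\no{\eta_kV}_{L^\infty\MM}\lesssim\sum_k\no\Phi_{W^{m+3,1}(B(k,A))}\lesssim A^3\no\Phi_{W^{m+3,1}}\lesssim A^3\no\Phi_{\BB^{s+4}}.\qedhere
\]
\end{proof}

\subsection{The linear Dirac equation in the field of the nucleus}
Consider
\begin{equation}\label{lin}
i\p_tu+\D u+Wu+G=0,\qquad u(0)=f .
\end{equation}
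The operator $\D+W$ is symmetric. Differentiating $\no{u(t)}_{L^2}^2$, we see that every solution $u\in C(I,H^s)$ with $G\in L^1_{\rm loc}L^2$ satisfies
\begin{equation}\label{charge}
\no{u(t)}_{L^2}\le\no f_{L^2}+\Big|\int_0^t\no{G(\tau)}_{L^2}\dd\tau\Big| .
\end{equation}

\begin{proposition}\label{linW}
Assume \eqref{small} with $\varepsilon$ small enough. For all $f\in H^s$ and $G\in L^1H^s$, problem \eqref{lin} has a unique solution $u\in C(I,H^s)$, and
\[
\no u_X\le C_0\big(\no f_{H^s}+\no G_{L^1H^s}\big),\qquad C_0=C_0(p,s).
\]
\end{proposition}

\begin{proof}
By \eqref{EV}, Proposition \ref{master} applies with $a=p-1$ and $Y=L^\infty$, and then $Z\subset X$. With $V$ and $R$ as in Proposition \ref{field}, we have $Wu=Ru+\sum_k\eta_k(\eta_kV)(\eta_ku)$. Hence
\[
\no{\II(Wu)}_Z\lesssim\no R_{L^1\MM}\no u_{L^\infty H^s}+\sum_k\no{\eta_kV}_{L^\infty\MM}\no{\eta_ku}_{L^2H^s}\lesssim\varepsilon\no u_Z .
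\]
So the equation $u-i\II(Wu)=S(t)f+i\II G$ is solved in $Z$ by a Neumann series, with the stated bound. Uniqueness follows from \eqref{charge}.
\end{proof}

\subsection{Proof of Theorem \ref{teo1}}
What remains is the usual small data argument. As $\NL$ may have limited smoothness, we contract in a weaker norm, following Kato \cite{K87}. By \eqref{N1} and \eqref{N2},
\begin{equation}\label{NX}
\begin{aligned}
\no{\NL(u)}_{L^1H^s}&\lesssim\no u_{L^{p-1}L^\infty}^{p-1}\no u_{L^\infty H^s},\\
\no{\NL(u)-\NL(v)}_{L^1L^2}&\lesssim\big(\no u_{L^{p-1}L^\infty}+\no v_{L^{p-1}L^\infty}\big)^{p-1}\no{u-v}_{L^\infty L^2}.
\end{aligned}
\end{equation}

\emph{Existence.} The set of $v\in L^\infty H^s\cap L^{p-1}L^\infty$ with $\no v_X\le2C_0\no{u_0}_{H^s}$ is complete for the distance of $L^\infty L^2$, by lower semicontinuity of the norms and Fatou's lemma. Map $v$ to the solution of \eqref{lin} with $f=u_0$ and $G=\NL(v)$. By Proposition \ref{linW} and \eqref{NX}, this map preserves the set when $\varepsilon$ is small. By \eqref{charge} and \eqref{NX}, its Lipschitz constant is $O(\varepsilon^{p-1})$. It takes values in $X$, so its fixed point is the required solution.

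\emph{Uniqueness.} Let $u,v\in X$ be solutions of any size with the same data. By \eqref{charge} and \eqref{N1},
\[
\no{(u-v)(t)}_{L^2}\lesssim\Big|\int_0^t\big(\no u_{L^\infty}+\no v_{L^\infty}\big)^{p-1}\no{u-v}_{L^2}\dd\tau\Big|,
\]
so $u=v$ by Gronwall's lemma.

\emph{Continuity.} Let $(u_0^n,w_0^n,w_1^n)\to(u_0,w_0,w_1)$, all satisfying \eqref{small}. The difference $d_n=u^n-u$ solves \eqref{lin} with $f=u_0^n-u_0$ and
\[
G=(W^n-W)u^n+\NL(u^n)-\NL(u).
\]
Since $W^n-W$ is a free wave, Lemma \ref{rad} shows that $(W^n-W)u^n\to0$ in $L^1H^s$. Then \eqref{charge} and \eqref{NX} give $d_n\to0$ in $L^\infty L^2$. Next we use Proposition \ref{linW}, estimate \eqref{N3} and the inequality $\no{u^n}_{L^\infty}\le\no u_{L^\infty}+\no{d_n}_{L^\infty}$. For each fixed $\Lambda$ we obtain
\[
\no{d_n}_X\lesssim o(1)+\varepsilon^{p-1}\no{d_n}_X+\int_I\no{u(t)}_{L^\infty}^{p-1}\no{Q_\Lambda u(t)}_{H^s}\dd t,
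\]
with an implicit constant independent of $\Lambda$. Absorb the second term, let $n\to\infty$, and then let $\Lambda\to\infty$. The integral tends to $0$ by dominated convergence, so $d_n\to0$ in $X$.\qed

\subsection{Proof of Theorem \ref{teo2}}
As in \cite{CSN,CSMS}, we look for $q$ as a fixed point. Theorem \ref{teo1} supplies the a priori bound, so Gronwall's lemma is enough for differences.

Let $q_1,q_2\in C^2([0,T])$ have the same initial position and velocity. Let $(u_j,W_j)$, with $u_j\in C([0,T],H^s)$, solve \eqref{sys1} for the path $q_j$ and the given data. By \eqref{duhW}, $W_j$ is bounded in $L^\infty H^s$ independently of the path, and
\[
\no{(W_1-W_2)(t)}_{H^s}\le\no\chi_{H^s}\int_0^t|q_1-q_2|\dd\tau .
\]
Take $r$ as in Lemma \ref{lip}. Since $s>\frac32$, we have $H^s\cdot H^r\subset H^r$. Thus \eqref{L1} and Gronwall's lemma, applied to
\[
u_1-u_2=i\II\big(W_1(u_1-u_2)+(W_1-W_2)u_2+\NL(u_1)-\NL(u_2)\big),
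\]
give $\no{(u_1-u_2)(t)}_{H^r}\le C\sup_{[0,t]}|q_1-q_2|$. This supremum is at most $T\int_0^t|\ddot q_1-\ddot q_2|$, so by \eqref{L2}
\begin{equation}\label{volterra}
|\FF(u_1,q_1)-\FF(u_2,q_2)|(t)\le L\int_0^t|\ddot q_1-\ddot q_2|\dd\tau .
\end{equation}
Here $C$ and $L$ depend only on $p$, $s$, $T$, the data and a bound for $\no{u_j}_{L^\infty H^s}$. Uniqueness follows from \eqref{volterra} and Gronwall's lemma.

For existence, let
\[
\Omega=\big\{q\in C^2([0,T],\R^3):\ q(0)=0,\ \dot q(0)=v_0,\ \no{\ddot q}_{L^\infty}\le1/M\big\}.
\]
For $q\in\Omega$ we have $A\le1+|v_0|T+T^2/(2M)+T/M<4$. If $\varepsilon$ is small, Theorem \ref{teo1} gives a solution $u_q$ on $[0,T]$ with $\no{u_q}_{L^\infty H^s}\lesssim\varepsilon$. By Lemma \ref{lip}, $\FF(u_q,q)$ is continuous in time and bounded by $C\varepsilon^2\le1$. Hence
\[
\Gamma q(t)=tv_0+\frac1M\int_0^t(t-\tau)\FF(u_q(\tau),q(\tau))\dd\tau
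\]
defines a map $\Gamma:\Omega\to\Omega$. By \eqref{volterra}, it halves the complete distance $\sup_te^{-2Lt}|\ddot q_1(t)-\ddot q_2(t)|$. Its fixed point $q$ gives the solution $(u_q,q)$.\qed

\begin{remark}\label{large}
If the smallness of $u_0$ is replaced by $\no{u_0}_{H^s}\le K$, the same proof works for $T\le c(K)\le1$. Indeed, Proposition \ref{field} then puts no condition on the path. In \eqref{NX}, smallness comes from $\no u_{L^{p-1}L^\infty}^{p-1}\lesssim T\no u_{L^\infty H^s}^{p-1}$. In the definition of $\Omega$, one replaces $1/M$ by $CK^2/M$.
\end{remark}

\appendix
\section{Inequalities for the nonlinear terms}

We recall the product and power rules \cite[Chapters 4 and 5]{RuS}. For $\sigma>0$,
\[
\no{fg}_{H^\sigma}\lesssim\no f_{L^\infty}\no g_{H^\sigma}+\no f_{H^\sigma}\no g_{L^\infty},
\]
and for real $g$, $\kappa>1$ and $0<\sigma<\kappa$,
\[
\no{|g|^\kappa}_{H^\sigma}\lesssim\no g_{L^\infty}^{\kappa-1}\no g_{H^\sigma}.
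\]
If $\kappa$ is an even integer, the second rule follows from the first for every $\sigma>0$.

Assume \eqref{ps}, and fix $\sigma>s$ for which the power rule holds. For dyadic $\Lambda\ge1$ let $Q_\Lambda=\min(1,H/\Lambda)^{\sigma-s}$. These operators have norm at most $1$ on $H^s$ and tend strongly to $0$ as $\Lambda\to\infty$.

\begin{lemma}
Let $u,v\in H^s\cap L^\infty$ and $\mu=\no u_{L^\infty}+\no v_{L^\infty}$. Then, uniformly in $\Lambda$,
\begin{align}
\no{\NL(u)-\NL(v)}_{L^2}&\lesssim\mu^{p-1}\no{u-v}_{L^2},\label{N1}\\
\no{\NL(u)}_{H^s}&\lesssim\no u_{L^\infty}^{p-1}\no u_{H^s},\label{N2}\\
\no{\NL(u)-\NL(v)}_{H^s}&\lesssim\mu^{p-1}\big(\Lambda^s\no{u-v}_{L^2}+\no{u-v}_{H^s}+\no{Q_\Lambda u}_{H^s}\big).\label{N3}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{N1} holds because $\NL$ is $C^1$ and homogeneous of degree $p$. The two rules, with $g=\an{u,\beta u}$, give \eqref{N2} and its analogue in $H^\sigma$.

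For \eqref{N3} we regularize in the manner of Bona and Smith \cite{BS}. By \eqref{N1} and the $H^\sigma$ bound,
\begin{align*}
\no{P_\lambda\NL(u)}_{L^2}&\lesssim\no{\NL(u)-\NL(P_{\le\lambda}u)}_{L^2}+\lambda^{-\sigma}\no{\NL(P_{\le\lambda}u)}_{H^\sigma}\\
&\lesssim\no u_{L^\infty}^{p-1}\no{\min(1,H/\lambda)^\sigma u}_{L^2}.
\end{align*}
Summing geometric series, we find
\[
\sum_{\lambda>\Lambda}\lambda^{2s}\min(1,\an\xi/\lambda)^{2\sigma}\lesssim\an\xi^{2s}\min(1,\an\xi/\Lambda)^{2(\sigma-s)}.
\]
Hence $\no{(1-P_{\le\Lambda})\NL(u)}_{H^s}\lesssim\mu^{p-1}\no{Q_\Lambda u}_{H^s}$. The same holds for $v$, and $\no{Q_\Lambda v}_{H^s}\le\no{Q_\Lambda u}_{H^s}+\no{u-v}_{H^s}$. Finally, $P_{\le\Lambda}(\NL(u)-\NL(v))$ is estimated by \eqref{N1}.
\end{proof}

The next lemma is needed only for Theorem \ref{teo2}.

\begin{lemma}\label{lip}
Assume \eqref{ps} and $s>\frac32$. Then $|\FF(u,q)|\lesssim\no u_{H^s}^2$. Moreover there is $r$ with $\frac12<r<\min(1,s-1)$ such that, for $u,v$ in a bounded subset of $H^s$ and $q,q'\in\R^3$,
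\begin{align}
\no{\NL(u)-\NL(v)}_{H^r}&\lesssim\no{u-v}_{H^r},\label{L1}\\
|\FF(u,q)-\FF(v,q')|&\lesssim\no{u-v}_{H^r}+|q-q'|.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
Here $\kappa>\frac32$, so the real differential $\NL'$ is locally H\"older continuous of exponent $\theta=\min(1,\kappa-1)>\frac12$. Fix $0<\delta<\min(1,s-\frac32)$ and write $\Delta_hz=z(\cdot+h)-z$. For $z$ bounded in $H^s$, Sobolev embedding gives $\no{\Delta_hz}_{L^3}\lesssim|h|$ and $\no{\Delta_hz}_{L^\infty}\lesssim|h|^\delta$. Thus
\[
\no{\Delta_h\NL'(z)}_{L^6}\lesssim\no{\Delta_hz}_{L^3}^{1/2}\no{\Delta_hz}_{L^\infty}^{\theta-1/2}\lesssim|h|^\gamma,\qquad\gamma=\tfrac12+\delta\big(\theta-\tfrac12\big),
\]
and so $\no{\Delta_h(\NL'(z)f)}_{L^2}\lesssim\no{\Delta_hf}_{L^2}+|h|^\gamma\no f_{L^3}$. Note that $\gamma<\min(1,s-1)$, and choose $r\in(\frac12,\gamma)$. Since $H^r\subset L^3$ and
\[
\no f_{H^r}^2\simeq\no f_{L^2}^2+\int_{|h|<1}\no{\Delta_hf}_{L^2}^2\frac{\dd h}{|h|^{3+2r}},
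\]
we get $\no{\NL'(z)f}_{H^r}\lesssim\no f_{H^r}$. Taking $f=u-v$ and integrating in $z$ along the segment from $v$ to $u$ proves \eqref{L1}.

Next, $H^r\subset L^2\cap L^b$ for some $b>3$, and $|x|^{-2}\in L^2+L^{b'}$. Therefore
\[
|\FF(f,0)-\FF(g,0)|\lesssim\big(\no f_{L^\infty}+\no g_{L^\infty}\big)\no{f-g}_{H^r}.
\]
We have $\FF(u,q)=\FF(u(\cdot+q),0)$, so the case $g=0$ gives the bound on $\FF$. For \eqref{L2}, use $r+1<s$ and
\[
\no{u(\cdot+q)-v(\cdot+q')}_{H^r}\le\no{u-v}_{H^r}+|q-q'|\no v_{H^{r+1}}.\qedhere
\]
\end{proof}

\end{document}
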